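\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dr}{dr}
\newcommand{\setm}{\setminus}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title{Balanced independent sets from a minimal digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem: if an infinite $K_n$-free
graph of size $\kappa$ is split into $\dr(n,m)$ classes of size $\kappa$, then
some independent set has $\kappa$ vertices in each of $m$ classes. Here
$\dr(n,m)$ is a Ramsey number for finite digraphs, and the bound is sharp.
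The proof consists of one extremal choice and one greedy recursion. The same
recursion serves regular and singular $\kappa$, and the
Erd\H{o}s--Dushnik--Miller theorem is not assumed. We also reprove two results
of Laflamme, Aranda Lopez, Soukup and Woodrow on Henson's graphs, using neither
indivisibility nor the Hales--Jewett theorem.
\end{abstract}

\maketitle

\section{Introduction}

An infinite $K_n$-free graph $G=(V,E)$ always has an independent set of size
$|V|$. Can such a set be spread over several classes of a given partition?
Following C. Laflamme, A. Aranda Lopez, D. T. Soukup and R. Woodrow
\cite{LASW}, call a partition of $V$ \emph{balanced} if all classes have size
$|V|$. Let $r(G,m)$ be the least $r$ such that, for each balanced partition
into $r$ classes, some independent set has $|V|$ vertices in each of $m$
classes. The main theorem of \cite{LASW}, Theorem 2.2 there, bounds $r(G,m)$
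by the digraph Ramsey number $\dr(n,m)$ of Definition \ref{drdef}.

This theorem has an earlier history in the partition calculus. A subset of
the ordinal $\kappa\cdot r$ has type at least $\kappa\cdot m$ exactly when it
has $\kappa$ points in at least $m$ of the $r$ consecutive copies of $\kappa$.
So the theorem amounts to the relation
\[
\kappa\cdot\dr(n,m)\to(\kappa\cdot m,\,n)^2 .
\]
P. Erd\H{o}s and R. Rado proved this for $\kappa=\omega$
\cite[Theorem 25]{ER56}, and later for all infinite cardinals with a weaker
finite bound \cite{ER67}. The sharp relation for all $\kappa$ is due to
J. Baumgartner \cite{Baum}; see \cite{IRW} for this history. The countable
case follows quickly from Ramsey's theorem, but the analogue of Ramsey's
theorem fails already at $\omega_1$.

Our purpose is to give a simple proof for every $\kappa$, which we do in
Section \ref{mainsec}. The sets $V_i$ below need not be disjoint or cover the
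graph.

\begin{mainthm}
Among any $\dr(n,m)$ vertex sets $V_i$ of the same infinite size $\kappa$ in a
$K_n$-free graph, there are $m$ which meet a single independent set in
$\kappa$ vertices each.
\end{mainthm}

The proof in \cite{LASW} first makes the classes independent by the
Erd\H{o}s--Dushnik--Miller theorem \cite{DM}. It then develops rich pairs and
their essential and strongly essential sides in a six-part lemma, which
contains separate transfinite constructions for regular and for singular
$\kappa$. Finally, it shrinks the classes pair by pair to obtain a digraph.

We attach a digraph to \emph{every} choice of $\kappa$-sized subsets of the
classes, and take a choice with the fewest arcs. This replaces the three
auxiliary notions and the pairwise shrinking. The digraph may have loops, so
edges inside a class need no separate treatment and the
Erd\H{o}s--Dushnik--Miller theorem drops out. Only one transfinite recursion
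is left, and by drawing on vertices of least degree it works for all $\kappa$.

Several ingredients are inherited. An auxiliary digraph is used in
\cite{ER56,LASW}. Building a clique through nested neighbourhoods, and an
independent set from blocks of bounded degree, are ideas from the usual proof
of the Erd\H{o}s--Dushnik--Miller theorem; both also appear in
\cite[Lemma 2.4]{LASW}. Our comparisons and numbering refer to the arXiv
version of \cite{LASW}. We know Baumgartner's result through \cite{IRW} and
have not been able to consult his note, so we cannot say how much his argument
shares with ours.

The next two sections concern Henson's universal homogeneous $K_n$-free graph
$H_n$. In Section \ref{hensonsec} we obtain the formula
\[
r(H_n,m)=\dr(n,m-1)+1
\]
of \cite[Theorem 4.3]{LASW}, whose case $m=2$ was conjectured by
S. Thomass\'e. In Section \ref{embedsec} we obtain the theorem on balanced
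embeddings of bipartite graphs \cite[Theorem 5.4]{LASW}. These results also
appear in \cite{ALSW}. The proofs in \cite{LASW} rest on the indivisibility
theorem of P. Komj\'ath and V. R\"odl \cite{KR} and M. El-Zahar and N. Sauer
\cite{ES}, and the second uses the Hales--Jewett theorem as well. We need only
Theorem \ref{main} and the extension property which defines $H_n$. Two
questions are recalled in Section \ref{probsec}.

\subsection{Notations}
We work in ZFC. A natural number $r$ is also the set $\{0,\dots,r-1\}$, and
$\kappa$ is an infinite cardinal. Graphs have no loops. We write $N(v)$ for the
set of neighbours of $v$, and $N[X]=X\cup\bigcup_{v\in X}N(v)$ for the closed
neighbourhood of a set $X$. A vertex set is $K_n$-free if it contains no clique
of size $n$. In a digraph, $i\to j$ means that there is an arc from $i$ to $j$.

\section{Finding balanced independent sets by a minimal choice}\label{mainsec}

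We begin with the finite Ramsey number.

\begin{dfn}\label{drdef}
The number $\dr(n,m)$ is the least $r$ such that every loopless digraph on $r$
vertices has either $m$ vertices spanning no arc, or a \emph{transitive
tournament} of size $n$, that is, vertices $i_0,\dots,i_{n-1}$ with
$i_s\to i_t$ whenever $s<t<n$.
\end{dfn}

This is at most the three-colour Ramsey number $R(n,n,m)$, and $\dr(n,1)=1$.
It makes no difference whether pairs of opposite arcs are permitted, since one
arc of each such pair can be deleted.

\begin{theorem}\label{main}
Let $n\geq2$, $m\geq1$ and $r=\dr(n,m)$. Suppose that $V_0,\dots,V_{r-1}$ are
vertex sets of size $\kappa$ in a $K_n$-free graph $G$. Then there is an
independent set $A$ such that $|A\cap V_i|=\kappa$ for at least $m$ indices
$i$. In particular, $r(G,m)\leq\dr(n,m)$ for every infinite $K_n$-free graph
$G$.
\end{theorem}

Call a set \emph{large} if it has size $\kappa$, and \emph{small} if it has
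size less than $\kappa$. We first aim for small degrees instead of
independence.

\begin{lemma}\label{degrees}
Under the assumptions of Theorem \ref{main}, there are an $m$-element set
$I\subseteq r$ and large sets $W_i\subseteq V_i$ such that all degrees in the
graph induced on $\bigcup_{i\in I}W_i$ are less than $\kappa$.
\end{lemma}

\begin{proof}
For a sequence $X=(X_i)_{i<r}$ of large vertex sets, let $D(X)$ be the digraph
on $r$, with loops allowed, in which
\[
i\to j\iff\text{some vertex of $X_i$ has $\kappa$ neighbours in $X_j$.}
\]
Choose large sets $W_i\subseteq V_i$ so that $D=D(W)$ has as few arcs as
possible. From now on, arrows refer to $D$. Shrinking the sets cannot create
an arc, so
\begin{equation}\label{stable}
D(X)=D\quad\text{whenever $X_i\subseteq W_i$ is large for every $i<r$.}
\end{equation}
It follows that one vertex witnesses all arcs leaving $i$:
\begin{itemize}
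\item[$(*)$] for each $X$ as in \eqref{stable} and each $i<r$, there is
$x\in X_i$ such that $N(x)\cap X_j$ is large for all $j$ with $i\to j$.
\end{itemize}
Indeed, the map $x\mapsto\{j<r:N(x)\cap X_j\text{ is large}\}$ takes finitely
many values, so it is constant on a large $Y\subseteq X_i$. Apply
\eqref{stable} with $Y$ in place of $X_i$. If $i\to j$, then some vertex of $Y$
has $\kappa$ neighbours in $X_j$ (even in $Y$, when $j=i$). By the choice of
$Y$, all its vertices do, and so any $x\in Y$ satisfies $(*)$.

Suppose that $i_0,\dots,i_{n-1}$, not necessarily distinct, satisfy
$i_s\to i_t$ for all $s<t<n$. Start with $X=W$. For $s=0,\dots,n-1$ in turn,
pick $x_s\in X_{i_s}$ by $(*)$, and replace $X_j$ by the large set
$N(x_s)\cap X_j$ for each $j$ with $i_s\to j$. Then $x_t\in N(x_s)$ for all
$s<t<n$, which is impossible as $G$ is $K_n$-free.

Thus $D$ has no loop (take a constant sequence) and no transitive tournament
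of size $n$. Since $r=\dr(n,m)$, some $m$-element set $I$ spans no arc. This
says that for all $i,j\in I$, equal or not, every vertex of $W_i$ has fewer
than $\kappa$ neighbours in $W_j$. As $I$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\kappa$, for all $m$ at once. Take $I$ and the sets $W_i$
from Lemma \ref{degrees}, and delete all vertices outside
$\bigcup_{i\in I}W_i$. Now every degree is less than $\kappa$. Write
$\kappa=\sum_{\xi<\cf(\kappa)}\lambda_\xi$, where each $\lambda_\xi$ is $1$ or
an infinite cardinal below $\kappa$. (For regular $\kappa$, take all terms to
be $1$.)

Going through the pairs $(\xi,i)\in\cf(\kappa)\times I$ lexicographically, we
choose independent \emph{blocks} $B_{\xi,i}\subseteq W_i$ of size
$\lambda_\xi$. Each block will have a small closed neighbourhood and will
avoid the closed neighbourhoods of all earlier blocks.

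At stage $(\xi,i)$ there are fewer than $\cf(\kappa)$ earlier blocks, so
removing their closed neighbourhoods from $W_i$ leaves a large set. Well-order
this set so that the degrees are nondecreasing, and let $Y$ consist of its
first $\lambda_\xi$ vertices. As $\lambda_\xi<\kappa$, there is a next vertex,
and its degree $d<\kappa$ bounds the degrees of all vertices of $Y$. Hence
\[
|N[Y]|\leq\lambda_\xi\cdot(d+1)<\kappa .
\]
Let $B_{\xi,i}$ be an independent subset of $Y$ of size $\lambda_\xi$. If
$\lambda_\xi=1$ this is $Y$ itself, and otherwise it exists by the induction
hypothesis with $m=1$.

The blocks are pairwise disjoint and no edge joins two of them. So their union
$A$ is independent, and $|A\cap V_i|=\kappa$ for all $i\in I$.
\end{proof}

For $m=1$ the hypothesis on $G$ serves only to exclude a loop, and a loop would
even yield an infinite clique. So the same argument proves the
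Erd\H{o}s--Dushnik--Miller theorem: a graph of size $\kappa$ with no infinite
clique has an independent set of size $\kappa$.

We end the section with the known example showing that the bound is sharp (see
\cite{ER56} and \cite[Proposition 2.6]{LASW}), since it is needed below.

\begin{prop}\label{sharp}
If $0\leq r<\dr(n,m)$, then there is a $K_n$-free graph on $r\times\kappa$ in
which no independent set has large intersection with $m$ of the columns
$\{i\}\times\kappa$.
\end{prop}

\begin{proof}
Take a loopless digraph on $r$ with no transitive tournament of size $n$ in
which any $m$ vertices span an arc. Join $(i,\alpha)$ to $(j,\beta)$ whenever
$i\to j$ and $\alpha<\beta$. The vertices of a clique have distinct second
coordinates, and when listed in that order their first coordinates form a
transitive tournament. So the graph is $K_n$-free. Large subsets of $\kappa$
are unbounded, so if $i\to j$, then a set with large intersection with both
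columns $i$ and $j$ contains an edge.
\end{proof}

\section{The values $r(H_n,m)$ without indivisibility}\label{hensonsec}

For $n\geq3$, Henson's graph $H_n$ \cite{Henson} is the countably infinite
$K_n$-free graph characterized by the \emph{extension property}:
\begin{itemize}
\item[(E)] if $P,Q$ are disjoint finite vertex sets and $P$ is $K_{n-1}$-free,
then some vertex outside $P\cup Q$ is adjacent to every vertex of $P$ and to no
vertex of $Q$.
\end{itemize}
Applying (E) one vertex at a time embeds any countable $K_n$-free graph into
$H_n$ as an induced subgraph. The graph $H_2$ is countably infinite and
edgeless.

\begin{theorem}\label{henson}
If $n,m\geq2$, then $r(H_n,m)=\dr(n,m-1)+1$.
\end{theorem}

The next lemma is deduced from indivisibility in \cite[Lemma 4.1]{LASW}, and it
also follows from a theorem of J. Folkman \cite{Folkman}. We prove it directly
by another minimal choice. Joining a new vertex to mutually nonadjacent pieces
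is the idea of A. Zykov's construction \cite{Zykov}.

\begin{lemma}\label{cover}
For $n\geq3$, no finite family of $K_{n-1}$-free sets covers $H_n$.
\end{lemma}

\begin{proof}
Let $C_0,\dots,C_{k-1}$ be $K_{n-1}$-free. For a finite vertex set $F$, let
$c_i(F)\leq n-2$ be the largest size of a clique, possibly empty, in
$C_i\setm N[F]$. Choose $F$ minimizing $\sum_{i<k}c_i(F)$. Enlarging $F$ cannot
increase any $c_i$, so $c_i(F')=c_i(F)$ for all finite $F'\supseteq F$. We can
therefore pick, one after another, cliques
\[
P_i\subseteq C_i\setm N[F\cup P_0\cup\dots\cup P_{i-1}]
\quad\text{with}\quad|P_i|=c_i(F).
\]
No edge joins two of them, so their union $P$ is $K_{n-1}$-free. It is also
disjoint from $F$. By (E), some $v\notin N[F]$ is adjacent to all of $P$. If
$v$ belonged to $C_i$, then $P_i\cup\{v\}$ would be a clique of size $c_i(F)+1$
in $C_i\setm N[F]$. Hence $v$ is not covered.
\end{proof}

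\begin{proof}[Proof of Theorem \ref{henson}]
For $n=2$ both sides equal $m$, so let $n\geq3$, and put $r=\dr(n,m-1)$.

The lower bound is obtained as in \cite{LASW}. Take the graph of Proposition
\ref{sharp} with $\kappa=\omega$, with $r-1$ columns, and with $m-1$ in place
of $m$. Add countably infinitely many isolated vertices and embed the result
into $H_n$. The columns and the complement of their union form a balanced
partition into $r$ classes. An independent set has infinite intersection with
at most $m-2$ columns, hence with at most $m-1$ classes. The last property
survives the merging of classes, so $r(H_n,m)>r$.

For the upper bound, let $V_0,\dots,V_r$ be a balanced partition. By Lemma
\ref{cover} some class, say $V_r$, cannot be covered by finitely many
$K_{n-1}$-free sets. Theorem \ref{main}, applied to the other classes, gives an
independent set $A$ and $I\subseteq r$ of size $m-1$ such that $A\cap V_i$ is
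infinite for $i\in I$. It remains to bring in $V_r$.

For an infinite vertex set $R$, put $S(R)=\{v:R\setm N(v)\text{ is finite}\}$.
Any $n-1$ vertices of $S(R)$ have a common neighbour, so $S(R)$ is
$K_{n-1}$-free. Singletons and the sets $N(v)$ are $K_{n-1}$-free as well.

We maintain a finite independent set $F$ and infinite sets
$R_i\subseteq(A\cap V_i)\setm N[F]$ for $i\in I$, beginning with $F=\emptyset$
and $R_i=A\cap V_i$. In each round, the choice of $V_r$ lets us pick
\[
v\in V_r\setm\Bigl(N[F]\cup\bigcup_{i\in I}S(R_i)\Bigr).
\]
Add $v$ to $F$ and replace each $R_i$ by the infinite set $R_i\setm N(v)$. Then
move one vertex from each $R_i$ into $F$; the conditions persist because $A$ is
independent. The vertices collected in $\omega$ rounds form an independent set
which has infinite intersection with $V_i$ for each of the $m$ indices
$i\in I\cup\{r\}$.
\end{proof}

\section{Balanced embeddings of bipartite graphs}\label{embedsec}

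The last result follows from $r(H_n,2)=2$ and one use of (E). We merge two
failed extension problems into one, as in the familiar proof that the Rado
graph is indivisible (see \cite{Cameron}).

\begin{theorem}\label{embed}
Let $n\geq3$, and let $G$ be a bipartite graph with a finite side $A$ and a
finite or countable side $B$. For every balanced partition $V_0,V_1$ of $H_n$,
there are $i<2$ and an embedding of $G$ into $H_n$ as an induced subgraph which
sends $A$ into $V_i$ and $B$ into $V_{1-i}$.
\end{theorem}

\begin{proof}
By Theorem \ref{henson}, there are sets $X_0\subseteq V_0$ and
$X_1\subseteq V_1$ of size $|A|$ whose union $X$ is independent. We claim that
the following holds for some $i<2$:
\begin{itemize}
\item[$(**)$] for every $P\subseteq X_i$ and every finite vertex set $F$
disjoint from $X$, there is $v\in V_{1-i}\setm(X\cup N[F])$ with
$N(v)\cap X_i=P$.
\end{itemize}
Otherwise, take a counterexample $P_i,F_i$ for each $i<2$. The set
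$P=P_0\cup P_1$ is independent, so (E) applies to $P$ and
$Q=(X\setm P)\cup F_0\cup F_1$. The resulting vertex $v$ satisfies
$v\notin X\cup N[F_i]$ and $N(v)\cap X_i=P_i$ for both values of $i$. But
$v\in V_{1-i}$ for one of them, a contradiction.

Fix $i$ as in $(**)$ and identify $A$ with $X_i$. Embed the vertices $b\in B$
one at a time by $(**)$, taking for $P$ the neighbourhood of $b$ in $G$ and for
$F$ the images of the earlier vertices of $B$.
\end{proof}

\section{Open problems}\label{probsec}

We recall two questions from \cite[Section 7]{LASW} which the arguments above
do not settle. The first arises because the example in Proposition \ref{sharp}
depends on $m$.

\begin{prob}
Given $n\geq3$, can one $K_n$-free graph attain the bound of Theorem
\ref{main} for all $m\geq2$ simultaneously?
\end{prob}

By compactness, Theorem \ref{main} has a finite form
\cite[Theorem 2.5]{LASW}: given $\dr(n,m)$ sufficiently big disjoint finite
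classes in a $K_n$-free graph, some independent set has at least $\ell$
vertices in each of $m$ classes.

\begin{prob}
For fixed $n$ and $m$, what is the order of growth, as $\ell\to\infty$, of the
least class size which suffices?
\end{prob}

\end{document}
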